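\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{On a tropical matrix with three different ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin, Santos and Sturmfels proved that the Kapranov rank of a matrix lies
between its tropical rank and its Barvinok rank, and that it can differ from
each of them. We give a short, self-contained proof of their theorem. A single
$6\times 6$ matrix, a cyclically symmetric variant of an example of Shitov, has
ranks $4$, $5$ and $6$. The verification rests on the pigeonhole principle and
on the fact that a plane contains no three independent vectors.
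\end{abstract}

\maketitle

\section{Introduction}

Over a field, one can find the rank of a matrix by splitting it into summands of
rank one, by enclosing its columns in a linear space, or by looking for
non-singular submatrices. Each recipe can be carried over to the \emph{tropical
semiring}, which is the set $\RR$ with the operations
\[
a\oplus b \,=\, \min(a,b) \qquad\text{and}\qquad a\odot b \,=\, a+b .
\]
This attaches three numbers to a matrix $M=(m_{ij})\in\RR^{d\times n}$.

\begin{defn}
The \emph{Barvinok rank} of $M$ is the least number of matrices of the form
$(x_i+y_j)$, with $x\in\RR^d$ and $y\in\RR^n$, whose entrywise minimum is $M$.
\end{defn}

\begin{defn}
The \emph{Kapranov rank} of $M$ is the least $r$ such that all columns of $M$
lie in one tropical linear space of dimension $r$ (see
Definition~\ref{def:space}).
\end{defn}

\begin{defn}
A \emph{transversal} of a square matrix is a set of positions meeting each row
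and each column once, and its \emph{weight} is the sum of the entries in these
positions. The matrix is \emph{tropically non-singular} if only one transversal
has minimum weight. The \emph{tropical rank} of $M$ is the largest order of a
tropically non-singular square submatrix.
\end{defn}

Our purpose is to give a simple proof of the following theorem of Develin,
Santos and Sturmfels \cite[Theorem 1.4]{DSS}.

\begin{thm}\label{thm:main}
Every $M\in\RR^{d\times n}$ satisfies
\[
\text{tropical rank}\,(M)\ \le\ \text{Kapranov rank}\,(M)\ \le\
\text{Barvinok rank}\,(M),
\]
and neither inequality is an equality in general.
\end{thm}

The inequalities are Propositions \ref{prop:KB} and \ref{prop:TK}. They take a
few lines each, and we prove them essentially as in \cite{DSS}. The substance of
the theorem is the strictness, and this is the part we simplify. Both
inequalities turn out to be strict at once for
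\begin{equation}\label{eq:A}
A \;=\; (a_{ij}) \;=\;
\left(\begin{array}{cc|cc|cc}
0&\mathbf{0}&3&3&3&2\\
0&0&\mathbf{1}&3&3&3\\ \hline
3&2&0&\mathbf{0}&3&3\\
3&3&0&0&\mathbf{1}&3\\ \hline
3&3&3&2&0&\mathbf{0}\\
\mathbf{1}&3&3&3&0&0
\end{array}\right).
\end{equation}
We read the indices of $A$ modulo $6$. Note the symmetry $a_{i+2,\,j+2}=a_{ij}$.

In \cite{DSS} the tropical and Kapranov ranks are separated by means of
non-representable matroids. Shitov \cite{Sh10} later found a $6\times6$ example,
which he verified by expanding two $5\times 5$ determinants of power series. The
three diagonal blocks of zeros in \eqref{eq:A} are his idea. Our contribution is
the choice of the other entries, together with arguments that need neither
matroids nor such expansions.

In Sections 2, 3 and 4 we show that $A$ has Barvinok rank $6$, Kapranov rank $5$
and tropical rank $4$ (Propositions \ref{prop:six}, \ref{prop:five} and
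\ref{prop:four}). Nothing beyond elementary linear algebra is assumed.
Section 5 compares the proof with earlier ones.

\section{The Barvinok rank}

The six bold entries $a_{i,i+1}$ of $A$ are at most $1$, and each is followed
cyclically in its row by three $3$'s. This forces each of them to have a summand
of its own.

\begin{prop}\label{prop:six}
The matrix $A$ has Barvinok rank $6$.
\end{prop}

\begin{proof}
Suppose that $A$ is the minimum of at most five matrices $(x_i+y_j)$. Each of
them is entrywise at least $A$, and one of them agrees with $A$ in two bold
positions $(i,i+1)$ and $(j,j+1)$. After exchanging $i$ and $j$ if necessary,
$j-i$ is $1$, $2$ or $3$ modulo $6$, so that $a_{i,j+1}=3$. We reach the
contradiction
\[
2\ \ge\ a_{i,i+1}+a_{j,j+1}\ =\ (x_i+y_{j+1})+(x_j+y_{i+1})\ \ge\
a_{i,j+1}+a_{j,i+1}\ \ge\ 3 .
\]
Six summands do suffice: for the $k$th, let $x$ be the $k$th column of $A$, with
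$y_k=0$ and $y_j=3$ for $j\ne k$.
\end{proof}

\section{The Kapranov rank}

Let $K$ be the field of formal series $\sum c_et^e$ with complex coefficients
and a well-ordered set of real exponents. The \emph{degree} of a series is its
least exponent, and $\deg 0=\infty$. Degrees add under multiplication. The
degree of a sum is at least the smallest degree of a term, with equality if only
one term has that degree.

\begin{defn}\label{def:space}
A \emph{tropical linear space} of dimension $r$ is the image of
$V\cap(K^*)^d$ under the coordinatewise degree map, where $V$ is an
$r$-dimensional linear subspace of $K^d$.\footnote{This is the convention of
\cite[Definition 3.9]{DSS} and of the proof of \cite[Theorem 3.3]{DSS}.}
A \emph{lift} of $M$ is a matrix $F=(f_{ij})$ over $K$ with
$\deg f_{ij}=m_{ij}$ for all $i$ and $j$.
\end{defn}

\begin{lem}\label{lem:lift}
The minimum of $\operatorname{rank} F$ over all lifts $F$ of $M$ equals the
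Kapranov rank of $M$.
\end{lem}

\begin{proof}
The columns of $M$ lie in the image of $V\cap(K^*)^d$ exactly when some lift of
$M$ has all its columns in $V$. For a given lift, the smallest such $V$ is its
column space.
\end{proof}

\begin{prop}\label{prop:KB}
The Kapranov rank of $M$ is at most its Barvinok rank.
\end{prop}

\begin{proof}
If $m_{ij}=\min_{1\le k\le r}(x_{ik}+y_{kj})$, put
$f_{ij}=\sum_{k=1}^r t^{x_{ik}}t^{y_{kj}}$. The matrix $F$ has rank at most $r$.
It is a lift of $M$ because positive coefficients cannot cancel.
\end{proof}

We now come to the main step in the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:five}
The matrix $A$ has Kapranov rank $5$.
\end{prop}

\begin{proof}
In each row, lift every positive entry $a$ to $t^a$, let $s$ be the sum of these
four powers, and lift the two zeros to $1$ and $-1-s$. Every row of this lift
sums to zero, so its rank is at most $5$.

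Suppose that some lift $F$ has rank at most $4$, and fix a two-dimensional
subspace $W\subseteq\ker F$. It contains a non-zero vector $u$ with $u_1=0$.
Scale $u$ so that the least degree of its coordinates is $0$. The first three
rows of $Fu=0$ give, one after another,
\begin{align*}
-f_{12}u_2&=f_{13}u_3+f_{14}u_4+f_{15}u_5+f_{16}u_6, &&\text{so }\deg u_2\ge2,\\
-f_{23}u_3&=f_{22}u_2+f_{24}u_4+f_{25}u_5+f_{26}u_6, &&\text{so }\deg u_3\ge1,\\
-f_{34}u_4&=f_{32}u_2+f_{33}u_3+f_{35}u_5+f_{36}u_6, &&\text{so }\deg u_4\ge1.
\end{align*}
Thus $u$ attains its least degree $0$ only within the positions $\{5,6\}$. By
the symmetry of $A$, the same argument gives vectors $v,w\in W$ that attain
their least degree $0$ only within $\{1,2\}$ and $\{3,4\}$, respectively. For
each of $u,v,w$ choose a position where it has degree $0$. On these positions
the three vectors form a $3\times3$ matrix with degree $0$ on the diagonal and
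positive degree elsewhere. Its determinant has degree $0$, so $u,v,w$ are
linearly independent. This contradicts $\dim W=2$.
\end{proof}

The coefficient field $\CC$ matters only in Proposition~\ref{prop:KB}. Over any
infinite field, that proof works once the $k$th summand is multiplied by a
constant $c_k$, where $c_1,\dots,c_r$ are chosen with no vanishing non-empty
subsum. Hence our proof of Theorem~\ref{thm:main} is valid over every infinite
field, and $A$ has Kapranov rank $5$ over every field.

\section{The tropical rank}

It remains to prove the first inequality of Theorem~\ref{thm:main} and to see
that it is strict for $A$.

\begin{prop}\label{prop:TK}
The tropical rank of $M$ is at most its Kapranov rank.
\end{prop}

\begin{proof}
Take a tropically non-singular $r\times r$ submatrix of $M$. In any lift, the
degrees of the $r!$ terms of the corresponding determinant are the weights of
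the transversals. The least of them occurs once, so this determinant is non-zero
and the lift has rank at least $r$. Now apply Lemma~\ref{lem:lift}.
\end{proof}

The pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ cut $A$ into the nine blocks shown in
\eqref{eq:A}. The diagonal blocks are zero, all other entries are at least $1$,
and every block has an entry at most $2$. The upper bound below uses nothing
else.

\begin{prop}\label{prop:four}
The matrix $A$ has tropical rank $4$.
\end{prop}

\begin{proof}
Form a $5\times5$ submatrix by deleting a row from a pair $P$ and a column from
a pair $Q$. The block with rows $Q$ and columns $P$ retains an entry at most
$2$, since it is untouched if $P\ne Q$ and keeps one zero if $P=Q$. Once the row
and column of this entry are also removed, each pair has as many rows left as
columns. So four zeros complete the entry to a transversal of weight at
most~$2$.

A transversal with fewer than four zeros has weight at least $2$. Therefore some
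transversal of minimum weight contains four zeros. Two of these lie in the same
diagonal block, and trading them for the other two zeros of that block gives a
second transversal of the same weight. Hence every $5\times5$ submatrix is
tropically singular. The same trade, applied to the main diagonal, shows that
$A$ itself is singular.

Finally, the submatrix with rows $1,2,3,5$ and columns $2,3,4,6$ is
non-singular: its diagonal has weight $1$, and all entries above its diagonal
are at least $2$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\section{Related work and open questions}

The proof in \cite{DSS} uses two examples. The second inequality is shown to be
strict for classical identity matrices, whose Barvinok rank is computed with
Sperner's theorem (the easy $3\times3$ case would be enough). The first is shown
to be strict for the cocircuit matrix of the Fano matroid. That argument passes
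through the dimension of tropical polytopes, a formula for the tropical rank of
zero-one matrices, and a link between lifts and matroid representations
\cite[Theorem 4.2, Proposition 4.3, Theorem 7.3]{DSS}. It ends by quoting the
non-representability of the Fano matroid over $\CC$. See \cite[\S5.3]{MS} for a
textbook treatment of the three ranks.

The closest predecessor of this paper is Shitov's note \cite{Sh10}, whose matrix
has the same zeros as $A$, tropical rank $4$ and Kapranov rank $5$. For the
tropical rank, he sorts the $5\times5$ submatrices into two normal forms and
identifies the optimal transversals of each. For the Kapranov rank, he expands
two $5\times5$ minors of an arbitrary lift up to terms of degree at least $4$.
He then distinguishes three cases, according to the amount of cancellation in a
$2\times2$ minor. In \cite{Sh17} he explains a version of the example with
infinite entries through two general theorems, which reduce it to a $3\times3$
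matrix over the supertropical semifield.

In our proof, one exchange argument handles all $5\times5$ submatrices, and
three linear equations replace the determinant expansions. Since those equations
are used only to bound degrees from below, cancellation never has to be
examined. The same matrix also separates the Kapranov rank from the Barvinok
rank, which \cite{Sh10} does not consider.

No smaller matrix could take the place of $A$: Chan, Jensen and Rubei
\cite[Corollary~1.5]{CJR} showed that the tropical rank equals the Kapranov rank
over $\CC$ whenever $\min(d,n)\le5$. On the other hand, the longer arguments in
the literature give information that ours does not. Matroids show that the
Kapranov rank depends on the coefficient field \cite{DSS}, a theme pursued in
\cite{Sh12}. Dimension counts show that it is unbounded on matrices of tropical
rank $3$ \cite{KR}, and that it can exceed the tropical rank of an $n\times n$
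matrix by $n-o(n)$ \cite{Sh17}.

Several other ingredients are borrowed. Lemma~\ref{lem:lift} is
\cite[Corollary 3.4]{DSS}, and lifts with vanishing row or column sums appear in
both \cite{DSS} and \cite{Sh10}. Proposition~\ref{prop:six} is an instance of
the fooling set method from communication complexity \cite{KN}. Making a
coordinate of a kernel vector vanish and following the consequences row by row,
as in Proposition~\ref{prop:five}, is an analogue for valuations of zero forcing
\cite{AIM}.

We close with two questions that this paper does not answer.
\begin{enumerate}
\item Which triples occur as the tropical, Kapranov and Barvinok ranks of an
$n\times n$ matrix?
\item Can the kernel argument of Proposition~\ref{prop:five} replace the
dimension counts of \cite{KR,Sh17} in producing large gaps between the tropical
and Kapranov ranks?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{AIM}
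AIM Minimum Rank -- Special Graphs Work Group,
\emph{Zero forcing sets and the minimum rank of graphs},
Linear Algebra Appl. \textbf{428} (2008), 1628--1648.

\bibitem{CJR}
M.~Chan, A.~Jensen and E.~Rubei,
\emph{The $4\times4$ minors of a $5\times n$ matrix are a tropical basis},
Linear Algebra Appl. \textbf{435} (2011), 1598--1611.

\bibitem{DSS}
M.~Develin, F.~Santos and B.~Sturmfels,
\emph{On the rank of a tropical matrix},
in: Combinatorial and Computational Geometry, MSRI Publ. \textbf{52},
Cambridge Univ. Press, 2005, 213--242; arXiv:math/0312114.

\bibitem{KR}
K.~H.~Kim and F.~W.~Roush,
\emph{Kapranov rank vs.\ tropical rank},
Proc. Amer. Math. Soc. \textbf{134} (2006), 2487--2494.

\bibitem{KN}
E.~Kushilevitz and N.~Nisan,
\emph{Communication Complexity}, Cambridge Univ. Press, 1997.

\bibitem{MS}
D.~Maclagan and B.~Sturmfels,
\emph{Introduction to Tropical Geometry},
Grad. Stud. Math. \textbf{161}, Amer. Math. Soc., 2015.

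\bibitem{Sh10}
Ya.~Shitov,
\emph{Example of a 6-by-6 matrix with different tropical and Kapranov ranks},
arXiv:1012.5507; Russian version in Vestnik Moskov. Univ. Ser. 1 Mat. Mekh.
(2011), no.~5, 58--61.

\bibitem{Sh12}
Ya.~Shitov,
\emph{On the Kapranov ranks of tropical matrices},
Linear Algebra Appl. \textbf{436} (2012), 3247--3253.

\bibitem{Sh17}
Ya.~Shitov,
\emph{A separation between tropical matrix ranks}, arXiv:1712.03071.

\end{thebibliography}

\end{document}
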